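\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}

\title{The \AA str\"om--Wittenmark Self-Tuning Regulator\\
Can Fail Under the Positive Real Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the self-tuning regulator of \AA str\"om and Wittenmark in its original form, which combines ordinary recursive least squares with minimum-variance control. A long-standing question is whether this regulator is asymptotically optimal for minimum-phase plants with colored noise when Ljung's positive real condition holds. We show that the answer is no. For every sufficiently long input delay, we construct a stable plant with known input gain on which, with probability arbitrarily close to one, the estimates do not converge, the average cost stays above the minimum variance, and the output has recurrent bursts of order $\sqrt t$. The proof treats the closed loop as a hybrid system that flows under the noise and jumps at the bursts. The failure persists on an open set of plants and initial conditions.
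\end{abstract}

\section{Introduction}

The self-tuning regulator of \AA str\"om and Wittenmark \cite{AW} is one of the founding algorithms of adaptive control. It fits a predictor by recursive least squares (LS) and chooses the input that makes the prediction zero. The algorithm ignores the color of the noise, so its estimates are biased. Nevertheless, as shown in \cite{AW}, if the estimates converge and the orders are adequate, the limit gives the minimum-variance regulator. Whether they converge was left open.

Ljung \cite{Lj1,Lj2} analyzed this question through an averaged differential equation. He identified the condition that $1/C-1/2$ be strictly positive real, where $C$ is the noise polynomial, and obtained convergence under additional boundedness assumptions on the closed loop. Without the positive real condition, convergence can fail \cite{LW}.

Much effort has gone into removing the boundedness assumptions. Global results are available when LS is replaced by a stochastic gradient algorithm \cite{GRC}, and when the regressor is extended by a posteriori residuals \cite{GC,RK}. For ordinary LS, the global results concern white noise \cite{Ku,GC,Guo}, and recent work in this line treats an unknown input gain \cite{Liu}. To our knowledge, for the original regulator with colored noise, sufficiency of the positive real condition has been neither proved nor disproved.

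In this paper, we disprove it. Our contributions are as follows.
\begin{enumerate}[label=\arabic*.]
\item \underline{Failure under the classical conditions}: Theorem~\ref{thm:main} gives, for each sufficiently long delay, a plant that satisfies all of the classical conditions and on which the regulator is not optimal. The noise may be Gaussian or bounded.
\item \underline{A jump map for least squares with delay}: Lemma~\ref{lem:jump} determines the estimate and the information matrix left behind by a burst. This is the part of the dynamics that averaging does not capture.
\item \underline{Robustness of the failure}: Theorem~\ref{thm:robust} shows that the example is not confined to a set of measure zero.
\end{enumerate}

Our approach takes its key idea from Johnson, Di Cairano, and Sanfelice \cite{JDS}. They study an estimator on a hybrid time domain, add the information gained during flows and at jumps in a single matrix, and analyze an error system with a vanishing disturbance through a time-varying quadratic function. In \cite{JDS}, the jumps belong to the plant and help the estimator. Here, the plant is linear and time invariant, and the adaptation itself creates the jumps. They supply most of the information in two directions, and that information is biased.

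Bursting in adaptive loops is well known. The bursts in \cite{An} are tied to a lack of persistent excitation, and the instability in \cite{XL} is caused by bounded disturbances without a stochastic structure. In our example, the noise is independent and the information matrix grows linearly in every direction.

Section~\ref{sec:prelim} reviews the regulator, and Section~\ref{sec:motiv} explains the mechanism. The plant is constructed in Section~\ref{sec:plant}. Sections~\ref{sec:analysis} and~\ref{sec:robust} contain the two theorems, and Section~\ref{sec:concl} lists what remains open. The lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $z$ for the backward shift. A polynomial is \emph{stable} if it has no zero in $|z|\le1$. The letters $K$ and $c$ denote positive absolute constants that may change from line to line. The construction uses parameters $\delta,k,\Lambda,\eta,\eps,n_0$, chosen in that order. Constants $K_\delta,c_\delta$ depend only on $\delta$. Constants $K_k$, and those implicit in $O_k(\cdot)$, depend only on $\delta,k,\Lambda$.

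For $b,\chi\in\RR^2$, let
\begin{align*}
D_b(z)&:=1+b_1z+b_2z^2, & M(b)&:=\begin{bmatrix}1&-b_1/2\\-b_1/2&1\end{bmatrix},\\
N_b(\chi)&:=\chi_1^2+b_1\chi_1\chi_2+b_2\chi_2^2, & \ell_b(\chi)&:=b_1\chi_1+2b_2\chi_2 .
\end{align*}
Given a scalar sequence $x$, we set $\chi_t:=(x_{t-1},x_{t-2})$ and $p_t:=|\chi_t|^2/2$. Direct expansion gives
\begin{equation}\label{eq:N}
N_b(\chi_{t+1})=b_2N_b(\chi_t)+\xi_t^2-\xi_t\ell_b(\chi_t),\qquad \xi_t:=D_b(z)x_t .
\end{equation}
For $b$ in $\mathcal K:=[-\frac32,\frac32]\times[\frac34,2]$, the form $N_b$ is uniformly positive definite, and $\log N_b(\chi)$ is Lipschitz in $b$, uniformly in $\chi\ne0$. We also use
\[
b_\pm:=(\mp1,1),\qquad b_\pm^\delta:=(\mp1,1-\delta),\qquad M_\pm:=M(b_\pm).
\]
For small $\delta>0$, \eqref{eq:N} and Young's inequality show that, with $b=b_+^\delta$ or $b=b_-^\delta$,
\begin{equation}\label{eq:S}
|\beta-b|\le2\delta^{3/2}\implies N_b(\chi_{t+1})\le(1-\delta/2)N_b(\chi_t)+K_\delta\,(x_t+\beta^\top\chi_t)^2 .
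\end{equation}

\subsection{Review of the Self-Tuning Regulator}

Consider the plant
\begin{equation}\label{eq:plant}
A(z)y_t=B(z)u_{t-k}+C(z)w_t,\qquad A(0)=B(0)=C(0)=1,
\end{equation}
with delay $k\ge1$. The normalization $B(0)=1$ expresses that the input gain is known. All signals vanish for $t<0$. The noise $(w_t)_{t\ge0}$ is independent, identically distributed, and sub-Gaussian, with zero mean and unit variance. It generates the filtration $(\mathcal F_t)$.

With $\varphi_t:=(y_t,\dots,y_{t-m+1},u_{t-1},\dots,u_{t-l})$, the regulator of \cite{AW} is
\begin{equation}\label{eq:AW}
\begin{aligned}
\sP_t^{-1}&=\sP_{t-1}^{-1}+\varphi_{t-k}\varphi_{t-k}^\top,\\
\theta_t&=\theta_{t-1}+\sP_t\varphi_{t-k}\,(y_t-u_{t-k}-\theta_{t-1}^\top\varphi_{t-k}),\\
u_t&=-\theta_t^\top\varphi_t ,
\end{aligned}
\end{equation}
started from some $\theta_{-1}$ and $\sP_{-1}\succ0$. The classical conditions are:
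\begin{enumerate}[label=(C\arabic*)]
\item $B$ is stable.
\item $m\ge\max\{\deg A,\deg C\}$ and $l\ge\deg B+k-1$.
\item $C$ is stable and $\operatorname{Re}(1/C)>1/2$ on $|z|=1$. Equivalently, $|1-C|<1$ on $|z|\le1$.
\end{enumerate}
Let $F$ and $G$ solve $C=AF+z^kG$ with $\deg F<k$. By (C2), there is a vector $\theta^*$ such that
\begin{equation}\label{eq:pred}
C(z)\big(y_{t+k}-F(z)w_{t+k}\big)=B(z)F(z)u_t+G(z)y_t=u_t+\theta^{*\top}\varphi_t .
\end{equation}
The choice $\theta_t=\theta^*$ gives $y=Fw$. It attains the minimum variance $J^*$, which is the sum of the squared coefficients of $F$.

\section{Motivational Example}\label{sec:motiv}

This section is an informal guide. The proofs use only formula \eqref{eq:path0} from it.

Suppose that the regulator has two parameters more than the minimum-variance law needs. Multiplying that law by $D_\beta(z)$ leaves the ideal output unchanged, but it adds two closed-loop modes. Let $x$ be the signal that carries these modes. Then LS chooses $\beta$ to minimize the energy of $(1/C-D_\beta)x$, and the data produced by this choice reach the estimator $k$ steps later.

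Let $b_2=1$, and suppose that $x$ oscillates at the frequency of the zeros of $D_b$. An energy $E$ then adds $EM(b)$ to the information matrix $R$. It pulls $\beta$ toward the vector $\Phi(b)$ for which $D_{\Phi(b)}=1/C$ at those zeros.

We will choose $C$ so that $\Phi(b_+)\approx b_-$ and $\Phi(b_-)\approx b_+$. Start from $\beta=b_+$ and $R=M_-$, and let $x$ oscillate at the frequency of $b_+$. In terms of $s=E/(1+E)$, the estimate follows
\begin{equation}\label{eq:path0}
\begin{aligned}
\gamma^0(s)&:=\big((1-s)M_-+sM_+\big)^{-1}\big((1-s)M_-b_++sM_+b_-\big)\\
&=\left(\frac{3(2s-1)}{4-(2s-1)^2},\ 1+\frac{8s(1-s)}{4-(2s-1)^2}\right),\qquad 0\le s\le1 .
\end{aligned}
\end{equation}
Both endpoints lie on the stability boundary $\beta_2=1$, and the rest of the path is unstable.

With a long delay, the estimator completes this path before the loop reacts. The loop then replays it. The signal grows until the replay reaches the stable region near $b_-$, so almost all of its energy has the frequency of $b_-$. That energy overwrites the earlier data and leaves $\beta\approx\Phi(b_-)\approx b_+$, with $R$ proportional to $M_-$. Up to scale, this is where we started.

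The pair $(\beta,R)$ therefore behaves as a hybrid system in the sense of \cite{GST}. It flows slowly toward the boundary under the noise, and it jumps back when it gets there. Condition (C3) makes $\beta^\top R\beta$ decrease during flows, but it gives no such control at jumps.

\section{A Plant with Recurrent Bursts}\label{sec:plant}

\subsection{Problem Statement}

\noindent\textbf{Problem Statement:} Decide whether (C1)--(C3) imply that, from every initial condition, the loop \eqref{eq:plant}, \eqref{eq:AW} satisfies $\frac1t\sum_{s\le t}y_s^2\to J^*$ almost surely.

\subsection{Problem Solution}

We first choose the noise polynomial $C_\star$, and we write $\Gamma:=1/C_\star$. For $b$ with $b_2=1$ and $|b_1|\le\frac32$, let $\Phi(b)$ be the unique vector in $\RR^2$ such that $D_{\Phi(b)}=\Gamma$ at the two nonreal zeros of $D_b$.

\begin{lemma}\label{lem:C}
For each small $\delta>0$, there is a real polynomial $C_\star$ that satisfies $C_\star(0)=1$ and (C3), and for which
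\begin{equation}\label{eq:flat}
|\Phi(b)-b_\mp^\delta|\le K|b-b_\pm|^2 .
\end{equation}
Its degree $m$ is at least three. There is an absolute constant $\lambda\in(0,1)$ such that $\Gamma$ is analytic and bounded by $K$ on $|z|\le1/\lambda$.
\end{lemma}

Next, we choose a plant that is close to one of lower order, so that two directions of the regressor are weakly excited. Let $k\ge3$, $l:=k+1$, and $d:=m+k-1$, so that $\varphi_t\in\RR^{d+2}$. Given $\eps>0$, define
\[
\zeta_t:=\eps^{-1}(y_{t+k}-Fw_{t+k}),\qquad a_t:=C\zeta_t,\qquad v_t:=\zeta_t-a_t .
\]
By \eqref{eq:pred}, $\zeta_t$ is $\mathcal F_t$-measurable. Let $W_t:=(w_t,\dots,w_{t-d+1})$ and $\omega_t:=w_{t-d+1}$. For a sufficiently large $h$ depending on $k$, let
\[
X_t:=(1,\,w_t,\dots,w_{t-h},\,\zeta_{t-1},\dots,\zeta_{t-h},\,u_{t-1},\dots,u_{t-h}).
\]

\begin{lemma}\label{lem:A}
For each small $\eps>0$, there are a stable polynomial $A_\star$ of degree $m$, an invertible matrix $\sL$, and a signal $x$, given by a fixed finite filter of $(u,y)$, with the following property. Call a plant \emph{admissible} if $\deg A,\deg C\le m$, $\deg B\le2$, and its coefficients are within $\eps^2$ of those of $(A_\star,1,C_\star)$. For each admissible plant, $\phi_t:=\sL\varphi_t=(\psi_t,\chi_t)$, where
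\begin{equation}\label{eq:coord}
|\psi_t-W_t|+|x_t-a_t-\omega_t|\le K_k\eps|X_t|,\qquad |\phi_t|+|v_t|\le K_k|X_t| .
\end{equation}
\end{lemma}

For small $\eps$, admissible plants satisfy (C1)--(C3). We use the error coordinates
\[
\vartheta_t=(\alpha_t,\beta_t):=\eps^{-1}\sL^{-\top}(\theta_{t+k}-\theta^*)\in\RR^d\times\RR^2,\qquad \sR_t:=\sL\sP_{t+k}^{-1}\sL^\top ,
\]
and we denote the lower right $2\times2$ block of $\sR_t$ by $R_t$. For $t<0$, these quantities equal their initial values. By \eqref{eq:AW} and \eqref{eq:pred},
\begin{equation}\label{eq:err}
\begin{gathered}
a_t=-\vartheta_{t-k}^\top\phi_t,\qquad \sR_t=\sR_{t-1}+\phi_t\phi_t^\top,\\
\sR_t\vartheta_t=\sR_{t-1}\vartheta_{t-1}+\phi_t\,(v_t+\eps^{-1}Fw_{t+k}).
\end{gathered}
\end{equation}
Finally, for $n_0\ge\eps^{-6}$, we set $n_t:=n_0+t+1$ and consider initial conditions with
\begin{equation}\label{eq:init}
|\vartheta_{-1}-(0,b_+^\delta)|<\eps,\qquad |\sR_{-1}/n_0-\diag(I,5M_-)|<\eps .
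\end{equation}

\section{Convergence Analysis}\label{sec:analysis}

Our main result answers the question in Section~\ref{sec:plant} in the negative.

\begin{theorem}\label{thm:main}
There are a polynomial $C$ and an integer $k_0$ such that, for each $k\ge k_0$, there is a stable polynomial $A$ with the following properties. With $B=1$, $m=\deg A=\deg C$, and $l=k+1$, conditions (C1)--(C3) hold. For each noise distribution as in Section~\ref{sec:prelim} and each $\varrho\in(0,1)$, there is an initial condition from which, with probability at least $1-\varrho$, the loop \eqref{eq:plant}, \eqref{eq:AW} satisfies:
\begin{enumerate}[label=\arabic*.]
\item $\liminf_{t\to\infty}\frac1t\sum_{s\le t}y_s^2>J^*$;
\item $\limsup_{t\to\infty}y_t^2/t>0$;
\item $\theta_t$ does not converge;
\item the eigenvalues of $\sP_t^{-1}/t$ stay bounded and bounded away from zero.
\end{enumerate}
\end{theorem}

Item~4 shows that the loop is stable in the mean-square sense and persistently excited, so neither property is enough to give optimality. By item~2, the output is unbounded even when the noise is bounded. The theorem is consistent with \cite{Lj1,Lj2}, because the closed loop repeatedly leaves the region in which averaging applies.

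\subsection{Proof of Theorem~\ref{thm:main}}

Section~\ref{sec:red} reduces \eqref{eq:err} to a system in $(x,\beta,R)$ with a small disturbance. Section~\ref{sec:jump} computes the jumps of that system. Section~\ref{sec:flow} shows that each flow ends in a jump, and it closes the cycle.

\subsubsection{A Reduced Error System}\label{sec:red}

Given $\Lambda\ge10$, let $\bar t\le\infty$ be the first time at which
\begin{equation}\label{eq:apriori}
\Lambda^{-1}n_tI\preceq\sR_t\preceq\Lambda n_tI,\qquad|\vartheta_t|\le\Lambda
\end{equation}
fails. We will show that $\bar t=\infty$ with high probability.

\begin{lemma}\label{lem:red}
Given an admissible plant and an initial condition satisfying \eqref{eq:init}, there is an event $\Omega_0$ on which the following hold for all $0\le t\le\bar t$, with sums taken over $0\le s\le t$.
\begin{enumerate}[label=(\alph*)]
\item $|w_t|\le n_t^{1/12}$, $\ |\sum(w_s^2-1)|\le n_t^{2/3}$, $\ \sum|X_s|^2\le K_kn_t$, $\ |\vartheta_t|\le K_k$, and
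\[
|\vartheta_t-\vartheta_{t-1}|\le K_k\big(|X_t|^2+\eps^{-1}n_t^{1/12}|X_t|\big)/n_t .
\]
\item $|\alpha_t|+|\sR_t-\diag(n_tI,R_t)|/n_t\le K_k\eps$.
\item $R_t\beta_t=R_{-1}\beta_{-1}+\sum\chi_sv_s+O_k(\eps n_t)$.
\item $x_t+\beta_{t-k}^\top\chi_t=\omega_t+e_t$ and $v_t=(\Gamma-1)(x_t-\omega_t)+e_t'$, where $\sum(e_s^2+e_s'^2)\le K_k\eps^2n_t$.
\item $|\sum\omega_s\ell_{\beta_{s-k}}(\chi_s)|\le K_k\eps n_t$.
\end{enumerate}
The probability of $\Omega_0$ tends to one as $n_0\to\infty$, uniformly in the plant and the initial condition.
\end{lemma}

The next lemma measures the information carried by an almost sinusoidal signal. We apply it to both flows and jumps. Let $\pi_t:=\sum_{i\ge0}\lambda^ix_{t-i}^2$ and $\pi_{-\infty}:=0$.

\begin{lemma}\label{lem:Q}
Let $b_2=1$ and $|b_1|\le\frac32$, and let $x$ be square summable toward $-\infty$. Given an interval $J=(t_0,t]$ with $t_0\ge-\infty$, set $E:=\sum_Jp_s$ and $\Xi:=\pi_{t_0}+\sum_J(D_bx_s)^2$. Then
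\[
p_t+\Big|\sum_J\chi_s\chi_s^\top-EM(b)\Big|+\Big|\sum_J\chi_s\,(\Gamma-1)x_s-EM(b)\Phi(b)\Big|\le K\big(\sqrt{E\Xi}+\Xi\big).
\]
\end{lemma}

\subsubsection{Analysis of Jumps}\label{sec:jump}

The noise is negligible during a jump, which leads to the following deterministic object.

\begin{definition}
A \emph{burst} is a sequence $(x_t,R_t,\beta_t)_{t\in\mathbb Z}$, with $x\not\equiv0$ square summable toward $-\infty$ and $R_t$ symmetric, such that
\begin{equation}\label{eq:burst}
x_t=-\beta_{t-k}^\top\chi_t,\quad R_t=R_{t-1}+\chi_t\chi_t^\top,\quad R_t\beta_t=R_{t-1}\beta_{t-1}+\chi_t\,(\Gamma-1)x_t ,
\end{equation}
and whose limits at $-\infty$ satisfy
\[
|R_{-\infty}-M_-|\le2\sqrt\delta,\qquad|\beta_{-\infty}-b_+|\le\delta^{7/8},\qquad\beta_{2,-\infty}\le1+1/k .
\]
\end{definition}

\begin{lemma}\label{lem:jump}
For each small $\delta$, there is $k_0$ such that every burst with $k\ge k_0$ has the following properties. The estimate satisfies $|\beta_t|\le K$ for all $t$, and it comes within $K\delta$ of $b_-$ at some time. As $t\to\infty$, $x_t$ tends to zero and $(\beta_t,R_t)$ converges. With $r_\infty:=\frac12\tr R_\infty$,
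\[
|\beta_\infty-b_+^\delta|\le K\delta^2,\qquad|R_\infty/r_\infty-M_-|\le K\delta,\qquad2\le r_\infty\le e^{Kk}.
\]
\end{lemma}

\subsubsection{Analysis of Flows}\label{sec:flow}

Let $\Lambda_0\ge10$, $\Lambda:=4\Lambda_0$, and $\eta>0$. We call a time $t_0<\bar t$ \emph{armed} if, with $r:=\frac12\tr R_{t_0}$,
\begin{equation}\label{eq:armed}
\begin{gathered}
\max_{t_0-k\le s\le t_0}|\beta_s-b_+^\delta|\le\delta^{3/2},\qquad|R_{t_0}/r-M_-|\le\sqrt\delta,\\
\pi_{t_0}\le\eta^2r,\qquad4n_{t_0}\le r\le\Lambda_0n_{t_0}.
\end{gathered}
\end{equation}
By \eqref{eq:init}, the time $-1$ is armed when $\eps$ is small.

\begin{lemma}\label{lem:flow}
Let $\delta$ be small, $k$ large, $\eta$ small, and $\eps$ small, in that order. On $\Omega_0$, each armed time $t_0$ is followed by a time $t_*<\bar t$ such that:
\begin{enumerate}[label=(\alph*)]
\item $t_*-t_0\ge c_\delta r$ and $n_{t_*}\le r/3$;
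\item $p_{t_*}\ge\eta r$ and $\sum_{t_0<s\le t_*}p_s\le2\delta r$;
\item $|\beta_t-b_+|\le K\delta$ for $t_0\le t\le t_*$, and $\beta_{2,t}\le1+1/k$ for $t_0\le t<t_*-k$.
\end{enumerate}
\end{lemma}

It remains to join flows and jumps into a cycle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta$ small and $k$ large. Set $\Lambda_0:=2e^{Kk}/c_\delta$, with $K$ from Lemma~\ref{lem:jump} and $c_\delta$ from Lemma~\ref{lem:flow}. Then fix $\eta$ as in Lemma~\ref{lem:flow}.

We claim that the following holds on $\Omega_0$ for all small $\eps$, all $n_0\ge\eps^{-6}$, all admissible plants, and all initial conditions in \eqref{eq:init}. Each armed time $t_0$ is followed by an armed time $t_0'>t_*$. Between these two times, $\frac12\tr R_t\ge2n_t$, and $\beta_t$ comes within $K\delta$ of $b_-$.

Suppose that the claim fails along a sequence of instances with $\eps\to0$. In each instance, move the time origin to $t_*$, divide $x$ by $\sqrt r$, and divide $R$ by $r$. Note that $r\to\infty$, and that $t_*-t_0\to\infty$ by Lemma~\ref{lem:flow}(a). Pass to a subsequence along which $\bar t-t_*$ has a limit $\hat t\in[1,\infty]$ and the rescaled $(x_t,R_t,\beta_t)$ converge for each integer $t\le\hat t$. This is possible by Lemma~\ref{lem:red}(a), since $n_{t_*}\le r/3$.

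The noise and the errors in Lemma~\ref{lem:red}(c),(d) vanish after rescaling. The rescaled past of $x$ is uniformly bounded, so we may pass to the limit in $(\Gamma-1)x$. Hence the limit satisfies \eqref{eq:burst} for $t\le\hat t$. If $\hat t$ is finite, we extend it by \eqref{eq:burst}. By Lemma~\ref{lem:flow}(b),(c) and \eqref{eq:armed}, the result is a burst. In particular, it is nonzero, because $p_0\ge\eta$.

Apply Lemma~\ref{lem:jump}. At any fixed number of steps after $t_*$, up to $\bar t$, and far enough along the subsequence, the original variables satisfy
\[
c_\delta r\le n_t\le\tfrac25r,\qquad R_t\succeq\tfrac r4I,\qquad\tfrac12\tr R_t<\Lambda_0n_t,\qquad|\beta_t|\le2K .
\]
Together with Lemma~\ref{lem:red}(b), these bounds imply \eqref{eq:apriori}. Thus $\hat t=\infty$. In the limit, $\pi_t\to0$ as $t\to\infty$, and $r_\infty\ge2$. So Lemma~\ref{lem:jump} gives a fixed $t$ such that all inequalities in \eqref{eq:armed} hold strictly at time $t_*+t$, far along the subsequence. The other two assertions of the claim follow from the displayed bounds and Lemma~\ref{lem:jump}. This contradiction proves the claim.

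Now fix such an $\eps$, take the plant $(A_\star,1,C_\star)$, and choose $n_0$ so that $\Omega_0$ has probability at least $1-\varrho$. On $\Omega_0$, there are infinitely many armed times. Hence $\bar t=\infty$, which is item~4. The estimate $\beta_t$ visits small neighborhoods of both $b_+$ and $b_-$ infinitely often, which is item~3.

If $y_t=o(\sqrt t)$, then \eqref{eq:plant} gives $u_t=o(\sqrt t)$, and hence $x_t=o(\sqrt t)$. This contradicts $p_{t_*}\ge\eta n_{t_*}$, and item~2 follows.

Finally, $\frac12\tr R_t\ge2n_t$ gives $\liminf\frac1t\sum_{s\le t}x_s^2\ge2$, while $\frac1t\sum_{s\le t}\omega_s^2\to1$. By \eqref{eq:coord} and Lemma~\ref{lem:red}(a), $\liminf\frac1t\sum_{s\le t}a_s^2>0$ when $\eps$ is small. Since $a=C\zeta$, the same holds for $\zeta$. We have $y_{t+k}=Fw_{t+k}+\eps\zeta_t$. The averages of $(Fw)^2$ tend to $J^*$ almost surely. The averages of $\zeta_sFw_{s+k}$ tend to zero almost surely on $\Omega_0$, by the martingale strong law and Lemma~\ref{lem:red}(a). This proves item~1.
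\end{proof}

\section{Robustness Analysis}\label{sec:robust}

We now show that the failure survives perturbations of the plant and of the initial condition. Fix $k\ge k_0$, $m$, and $l$ as in Theorem~\ref{thm:main}. Consider the space of quintuples $(A,B,C,\theta_{-1},\sP_{-1})$ with $\deg A,\deg C\le m$, $\deg B\le2$, and the normalization in \eqref{eq:plant}.

\begin{theorem}\label{thm:robust}
For each noise distribution as in Section~\ref{sec:prelim} and each $\varrho\in(0,1)$, there is a nonempty open set of quintuples on which (C1)--(C3) hold and items 1--4 of Theorem~\ref{thm:main} occur with probability at least $1-\varrho$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:main} applies to every admissible plant and every initial condition in \eqref{eq:init}. For item~2, we use that $B$ is stable. For fixed $\eps$ and $n_0$, the matrix $\sL$ is fixed and $\theta^*$ depends continuously on the plant. Hence the quintuples covered by that proof contain a nonempty open set.
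\end{proof}

\begin{remark}
This open set contains plants with $\deg A=m$ and $\deg B=2$. For them, both inequalities in (C2) are equalities, so the failure does not require overestimated orders.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have shown that minimum phase, a known input gain, correct orders, and the positive real condition do not make the original self-tuning regulator optimal. The averaged dynamics describe only the flows of the estimator, and the jumps can undo their progress indefinitely.

The result has limits. The delay $k_0$ is not explicit, the excess cost we obtain is small, and the initial condition is chosen by us. The theorem makes no claim about short delays, and we leave open whether (C1)--(C3) imply optimality when $k=1$. Another open question is which stronger condition on $C$ guarantees optimality for every delay.

\appendix

\section{Proof of Lemma~\ref{lem:C}}

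The zero sets of $D_{b_\pm}$ are $\mathcal Z_+=\{e^{i\pi/3},e^{-i\pi/3}\}$ and $\mathcal Z_-=-\mathcal Z_+$. We construct $C_\star$ with the same values and first derivatives as $1/D_{b_\mp^\delta}$ on $\mathcal Z_\pm$.

First let $\delta=0$, and set $U_0(z):=\frac14z^4(z^2-1)(1+z^6)$. On the unit circle, $|U_0(e^{is})|=|\sin s\,\cos3s|<1$. For $z\in\mathcal Z_+$, we have $D_{b_-}(z)=2z$ and
\[
U_0(z)=\frac{1+z}2=1-\frac1{2z}.
\]
Thus $1-U_0$ has the required values on $\mathcal Z_+$. Since $U_0$ is even, it also has them on $\mathcal Z_-$.

Now let $U:=U_0+q^{-1}(z^{6q}-1)\,zQ(z)$, where $q\ge2$ is an integer. At the four points, $U=U_0$ and $U'=U_0'+6Q$. Choose a real polynomial $Q$ of degree at most three, independent of $q$, so that $1-U$ has the required derivatives. Then fix $q$ so large that $|U|<1$ on the closed unit disc.

For $\delta>0$, the interpolation data change by $O(\delta)$. Hermite interpolation gives a real polynomial $U_\delta$, of degree at most seven and with coefficients $O(\delta)$, such that $C_\star:=1-U+zU_\delta$ matches the new data. For small $\delta$, this polynomial has degree at least twelve, satisfies (C3), and is bounded away from zero on a fixed disc of radius greater than one.

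Finally, $\Gamma-D_{b_\mp^\delta}$ has double zeros on $\mathcal Z_\pm$. So $D_{\Phi(b)}-D_{b_\mp^\delta}=O(|b-b_\pm|^2)$ at the zeros of $D_b$. These zeros are bounded away from the real axis, and \eqref{eq:flat} follows. \qed

\section{Proof of Lemma~\ref{lem:A}}

Let $A_0:=1+\kappa z$, and let $F_0,G_0$ solve $C_\star=A_0F_0+z^kG_0$ with $\deg F_0<k$. Since $k\ge3$, we have $\deg G_0\le m-3$. The coefficient of $z^i$ in $F_0$ is a polynomial in $\kappa$ with leading term $(-\kappa)^i$. Hence we can choose $|\kappa|<1$ so that $\deg F_0=k-1$ and $F_0$ has no zero in common with $C_\star$. Then $F_0$ and $G_0$ are coprime.

\emph{Choice of the plant.} For $A=A_0+\kappa_1z^{m-1}+\kappa_2z^m$, let $F,G$ solve $C_\star=AF+z^kG$. Consider the map
\[
(\kappa_1,\kappa_2,S,T)\mapsto TF-SG,\qquad S(0)=1,\quad\deg S\le k-1,\quad\deg T\le m-3 .
\]
It has $d$ real variables, takes values in the polynomials of degree less than $d$, and vanishes at $(0,0,F_0,G_0)$.

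Its derivative at that point is injective. Indeed, suppose that
\[
\dot TF_0+G_0\dot F-\dot SG_0-F_0\dot G=0 .
\]
The first three terms have degree at most $m+k-4$, so $\deg\dot G\le m-3$. The relation $\dot AF_0+A_0\dot F+z^k\dot G=0$ then gives $\deg\dot A\le m-2$. Thus $\dot A=0$, and so $\dot F=\dot G=0$. Now $F_0$ divides $\dot S$, and $\dot S(0)=0$. Hence $\dot S=\dot T=0$.

By the inverse function theorem, there are $A_\star,S_\star,T_\star$, within $O_k(\eps)$ of $A_0,F_0,G_0$, such that
\[
T_\star F-S_\star G=\eps z^{d-1}.
\]
This identity forces $\deg G=m-1$, so $\deg A_\star=m$. For small $\eps$, $A_\star$ is stable.

\emph{Choice of coordinates.} The linear functions of $\varphi_t$ are the signals $Su_t+Ty_t$ with $S(0)=0$, $\deg S\le k+1$, and $\deg T\le m-1$. On this space of dimension $d+2$, the map $(S,T)\mapsto TF_0-SG_0$ has the kernel spanned by $z(F_0,G_0)$ and $z^2(F_0,G_0)$. It is therefore onto the polynomials of degree less than $d$. Choose pairs $(S_j,T_j)$ that are mapped to $z^j$, for $0\le j<d$, and set
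\[
\psi_{j,t}:=S_ju_t+T_jy_t,\qquad x_t:=\eps^{-1}(S_\star u_t+T_\star y_t).
\]
For small $\eps$, the pairs $(S_j,T_j)$, $z(S_\star,T_\star)$, and $z^2(S_\star,T_\star)$ form a basis. This defines $\sL$.

For an admissible plant, with its own $F$ and $G$, we have $y=Fw+\eps z^k\zeta$ and $Bu=\eps A\zeta-Gw$. Therefore
\[
Su+Ty=(TF-SG)\,w+\eps(SA+z^kT)\,\zeta-S(B-1)\,u .
\]
The polynomial $B-1$ is $O(\eps^2)$ and has no constant term. The polynomial $S_\star A+z^kT_\star-C$ is $O_k(\eps)$ and has no constant term. Also, $T_\star F-S_\star G=\eps z^{d-1}+O_k(\eps^2)$ and $T_jF-S_jG=z^j+O_k(\eps)$. Substituting these relations, and using $v=(1-C)\zeta$, gives \eqref{eq:coord}. \qed

\section{Proof of Lemma~\ref{lem:red}}

\emph{The event $\Omega_0$.} Let $\sigma^2$ be the sub-Gaussian constant of the noise. Let $g_s$ be $\mathcal F_{s-1}$-measurable. The exponential supermartingale inequality, applied on the dyadic ranges of $n_0+\sum g_s^2$, shows that
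\begin{equation}\label{eq:mart}
\Big|\sum_{s\le t}g_sw_s\Big|\le\Big(n_0+\sum_{s\le t}g_s^2\Big)^{2/3}\qquad\text{for all }t
\end{equation}
fails with probability at most $2\sum_{i\ge0}\exp(-(2^in_0)^{1/3}/(4\sigma^2))$.

Let $\Omega_0$ be the event on which the first two bounds in (a) hold for all $t$, and on which \eqref{eq:mart} holds for each martingale used below. The number of these martingales depends only on $k$ and $m$. By the Borel--Cantelli lemma and the Marcinkiewicz strong law, the probability of $\Omega_0$ tends to one. Note that $n_t^{2/3}\le\eps^2n_t$.

\emph{Proof of (a).} For $t<\bar t$, \eqref{eq:apriori} and \eqref{eq:err} give $\sum(|\phi_s|^2+a_s^2)\le K_kn_t$. The signals $\zeta=a/C$ and $u=(\eps A\zeta-Gw)/B$ are outputs of stable filters. Hence $\sum|X_s|^2\le K_kn_t$ for $t\le\bar t$. The last two bounds in (a) follow from
\[
\vartheta_t-\vartheta_{t-1}=\sR_t^{-1}\phi_t\,(v_t-\vartheta_{t-1}^\top\phi_t+\eps^{-1}Fw_{t+k})
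\]
and $\sR_t\succeq\sR_{t-1}$.

\emph{Direct martingale bounds.} By \eqref{eq:coord} and \eqref{eq:mart}, the upper left block of $\sR_t$ is $n_tI+O_k(\eps n_t)$. The variable $Fw_{s+k}$ involves only $w_{s+1},\dots,w_{s+k}$, and $\phi_s$ is $\mathcal F_s$-measurable. So \eqref{eq:mart} also gives
\[
\eps^{-1}\sum\phi_sFw_{s+k}=O_k(\eps n_t).
\]

\emph{A triangular estimate.} Let $\bar\alpha_j:=\sup\{|\alpha_{i,s}|:0\le i\le j,\ s\le\bar t\}$ and $\bar\alpha_{-1}:=0$. Let $f_s$ be one of $x_{s-1}$, $x_{s-2}$, $v_s$, and $\ell_{\beta_{s-k}}(\chi_s)$. We claim that
\begin{equation}\label{eq:tri}
\Big|\sum_{s\le t}w_{s-j}f_s\Big|\le K_k(\eps+\bar\alpha_{j-1})\,n_t,\qquad0\le j<d .
\end{equation}

Fix $s$, and put $s'=s-j-1$. Starting from the true values of $x$ and $\zeta$ up to time $s'$, run for $s'<i<s$ the recursion
\[
\tilde a_i=-\alpha_{s'-k}^\top\tilde W_i-\beta_{s'-k}^\top\tilde\chi_i,\qquad\tilde x_i=\tilde a_i+\omega_i,\qquad C\tilde\zeta_i=\tilde a_i .
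\]
Here $\tilde W_i$ is $W_i$ with the noise after time $s'$ replaced by zero. Define $\tilde f_s$ from these values, using $\beta_{s'-k}$ in place of $\beta_{s-k}$.

The vector $\vartheta_{s'-k}$ is $\mathcal F_{s'}$-measurable. So is $\omega_i$, because $i-d+1\le s'$. Hence $\tilde f_s$ is $\mathcal F_{s'}$-measurable, and \eqref{eq:mart} gives $\sum w_{s-j}\tilde f_s=O_k(\eps n_t)$.

The entries removed from $W_i$ have lags less than $j$. Comparing the two recursions over fewer than $d$ steps, and using \eqref{eq:coord}, we obtain
\[
|f_s-\tilde f_s|\le K_k\Big(\eps+\bar\alpha_{j-1}+\sum_{i=s'-k+1}^{s-k}|\vartheta_i-\vartheta_{i-1}|\Big)\max_{s'\le i\le s}|X_i| .
\]
By Cauchy--Schwarz, the first two terms contribute at most the right side of \eqref{eq:tri}. For the third, we use $1\le|X_i|\le K_k\sqrt{n_i}$ and (a). Its contribution is at most
\[
K_k\eps^{-1}n_t^{1/6}\sum_{i\le t}\frac{|X_i|^2}{\sqrt{n_i}}\le K_k\eps^{-1}n_t^{2/3}\le K_k\eps n_t ,
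\]
where the first inequality follows from summation by parts. This proves \eqref{eq:tri}.

\emph{Proof of (b)--(e).} Sum the last equation in \eqref{eq:err}. By \eqref{eq:coord}, \eqref{eq:init}, and the direct bounds, its row $j$ reads
\[
n_t\alpha_{j,t}=\sum w_{s-j}v_s-\beta_t^\top\sum w_{s-j}\chi_s+O_k(\eps n_t).
\]
By \eqref{eq:tri}, $\bar\alpha_j\le K_k(\eps+\bar\alpha_{j-1})$. Induction on $j$ gives $\bar\alpha_{d-1}\le K_k\eps$. Now \eqref{eq:tri} bounds the off-diagonal block of $\sR_t$, which proves (b). With $j=d-1$, it also proves (e). The last two rows of the summed equation give (c). Finally, (d) follows from \eqref{eq:coord}, \eqref{eq:err}, and $v=(1/C-1)a$, since $C$ is within $\eps^2$ of $C_\star$. \qed

\section{Proof of Lemma~\ref{lem:Q}}

Let $\xi:=D_bx$ and $\mathcal E:=\sqrt{E\Xi}+\Xi$. Summing \eqref{eq:N} with $b_2=1$ gives $p_t+p_{t+1}\le K\mathcal E$. Thus quadratic terms in $x$ at either end of $J$ are $O(\mathcal E)$.

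The diagonal entries of $\sum_J\chi_s\chi_s^\top$ have mean $E$ and differ only by such terms. Up to such terms, we also have
\[
\sum_Jx_{s-1}\xi_s=2\sum_Jx_{s-1}x_{s-2}+b_1\sum_Jx_{s-1}^2 ,
\]
and the left side is $O(\mathcal E)$. Hence $\sum_J\chi_s\chi_s^\top=EM(b)+O(\mathcal E)$.

The function $H:=(\Gamma-D_{\Phi(b)})/D_b$ is analytic on $|z|\le1/\lambda$. By the maximum principle, it is bounded there by $K$. Its coefficients are therefore at most $K\lambda^i$, and $\sum_J(H\xi_s)^2\le K\Xi$. Since
\[
(\Gamma-1)x_s=\Phi(b)^\top\chi_s+H\xi_s ,
\]
the remaining estimate follows from Cauchy--Schwarz. \qed

\section{Proof of Lemma~\ref{lem:jump}}

In this proof, $o(\cdot)$ refers to $k\to\infty$ with $\delta$ fixed, uniformly over bursts. Write $b:=\beta_{-\infty}$ and $E_t:=\sum_{s\le t}p_s$. Let $t(e)$ be the first time at which $E_t\ge e$.

\emph{Step 1: the path of the estimate.} Since $x\not\equiv0$, we have $\chi_t\ne0$ for all sufficiently negative $t$. If $b_2<1$, then \eqref{eq:N} makes $p_t$ grow exponentially as $t\to-\infty$, which is impossible. So $0\le b_2-1\le1/k$. Define
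\[
\mu_t:=b_2-1+E_t,\qquad b^\circ:=(b_1,1),\qquad b^\dagger:=\Phi(b^\circ),
\]
and
\[
\gamma(E):=\big(R_{-\infty}+EM(b^\circ)\big)^{-1}\big(R_{-\infty}b+EM(b^\circ)b^\dagger\big).
\]
By \eqref{eq:flat}, $b^\dagger=b_-^\delta+O(\delta^{7/4})$.

As a function of $s=E/(1+E)$, the path $\gamma$ is within $O(\sqrt\delta)$ of $\gamma^0$ in $C^1[0,1]$. By \eqref{eq:path0}, the function $\gamma_2^0-1$ is positive on $(0,1)$ and has slopes $\pm8/3$ at the endpoints. Hence there is a unique $E_e>0$ such that $\gamma_2>1$ on $(0,E_e)$ and $\gamma_2<1$ on $(E_e,\infty)$. Moreover,
\[
c/\delta\le E_e\le K/\delta,\qquad b^e:=\gamma(E_e)=b_-+O(\delta).
\]

We have $R_t(\beta_t-b)=\sum_{s\le t}\chi_s\big((\Gamma-1)x_s-b^\top\chi_s\big)$. So $|\beta_t-b|\le KE_t$, and therefore $|D_{b^\circ}x_s|\le K\mu_{s-k}|\chi_s|$. Apply Lemma~\ref{lem:Q} with $b^\circ$ and $t_0=-\infty$. For a small absolute constant $e_0$, it gives
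\begin{equation}\label{eq:track}
p_t\le K\mu_{t-k}E_t,\qquad|\beta_t-\gamma(E_t)|\le K\mu_{t-k}\frac{E_t}{1+E_t}\qquad\text{whenever }E_{t-k}\le e_0 .
\end{equation}
After decreasing $e_0$, it follows that $c\mu_t\le\beta_{2,t}-1\le K\mu_t$ whenever $E_t\le e_0$.

\emph{Step 2: growth of the signal.} While $\beta$ stays in $\mathcal K$, its total variation up to time $t$ is at most $KE_t$, by \eqref{eq:burst} and Cauchy--Schwarz. Using \eqref{eq:N} with the time-varying form $N_{\beta_{t-k}}$, we get
\begin{equation}\label{eq:growth}
\log\frac{p_t}{p_s}=\sum_{i=s}^{t-1}\log\beta_{2,i-k}+O(1+E_{t-k}),\qquad s\le t .
\end{equation}
In particular, if $E_{t-k}\le e_0$, then
\begin{equation}\label{eq:growth2}
c\exp\Big(c\sum_{i=s}^{t-1}\mu_{i-k}\Big)\le\frac{p_t}{p_s}\le K\exp\Big(K\sum_{i=s}^{t-1}\mu_{i-k}\Big).
\end{equation}

\emph{Step 3: the estimate completes its path before the loop reacts.} Let $\bar e:=k^{-1/3}$, $t_1:=t(\bar e)$, and $s:=t(\bar e/2)$. These times are finite by \eqref{eq:growth2}. By \eqref{eq:track}, $s<t_1$ and $E_{t_1}\le2\bar e$. Put $D:=\min\{t_1-s,k\}$.

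We have $\mu_{i-k}\ge\bar e/2$ for $i\ge s+k$. So \eqref{eq:growth2} gives
\[
\bar e/2\le\sum_{i=s}^{t_1}p_i\le Kp_{t_1}\min\{t_1-s+1,\ k+1/\bar e\}\le KDp_{t_1}.
\]
Applying \eqref{eq:growth2} again, we obtain
\[
E_{t_1+k}\ge\frac{c\bar e}D\max\{k,\ \exp(c\bar eD)\}\ge ck^{1/6}.
\]
The last inequality uses the first entry of the maximum if $D\le\sqrt k$, and the second otherwise.

Let $t_2:=t(\delta^2)$ and $t_3:=t(\delta^{-2})$. For large $k$, we have $t_1\le t_2\le t_3\le t_1+k$. By \eqref{eq:track},
\begin{equation}\label{eq:slow}
p_t\le Kk^{-1/3}E_t,\qquad|\beta_t-\gamma(E_t)|\le Kk^{-1/3}\qquad\text{for }t\le t_1+k .
\end{equation}
Similarly, $|\beta_t-\gamma(E_t)|\le K\delta^2$ for $t\le t_2+k$. Thus $\beta_t\in\mathcal K$ for those times, and
\begin{equation}\label{eq:park}
|\beta_t-b^\dagger|\le K\delta^2\qquad\text{for }t_3\le t\le t_2+k .
\end{equation}

\emph{Step 4: $t_3-t_2=o(k)$.} Let $\nu:=\mu_{t_2-k}$. By \eqref{eq:track}, $p_{t_2-k}\le K\nu^2$. Then \eqref{eq:growth2} gives
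\[
\delta^2\le E_{t_2}\le\nu+Kk\nu^2\exp(Kk\nu).
\]
This forces $k\nu\to\infty$, uniformly over bursts.

Since $E_{t_2-k}\le2\bar e$, we also have $\delta^2/2\le E_{t_2}-E_{t_2-k}\le Kkp_{t_2}$. Consequently,
\[
E_{t_2+j}\ge c\delta^2(j/k)\exp(c\nu j)\qquad\text{whenever }t_2+j\le t_1+k .
\]
If $j/k$ is bounded below, the right side tends to infinity. Since $t_3\le t_1+k$, this proves that $t_3-t_2=o(k)$.

\emph{Step 5: the energy concentrates at the exit.} Let
\[
I:=\{t:|E_{t-k}-E_e|\le\delta^2\},\qquad P:=\max_{t\in I}p_t .
\]
The interval $I$ ends before $t_3+k$. By Step~1 and \eqref{eq:slow}, for $t\le t_3+k$ we have
\[
\beta_{2,t-k}\ge1\ \text{ if }E_{t-k}\le E_e-\delta^2/2,\qquad\beta_{2,t-k}\le1\ \text{ if }E_{t-k}\ge E_e+\delta^2/2 .
\]
Consider the two parts of $I$ on which $|E_{t-k}-E_e|\ge\delta^2/2$. On each, $|\beta_{2,t-k}-1|\ge c_\delta$, and each contains at least $c_\delta k^{1/3}$ steps by \eqref{eq:slow}. Thus \eqref{eq:growth} gives
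\[
p_t\le K_\delta P\exp(-c_\delta k^{1/3})\qquad\text{for all }t\le t_3+k,\ t\notin I .
\]
Since $p_{t_1}\ge ck^{-4/3}$, it follows that $P\to\infty$. Since $E_{t_1}\le1$ and $t_3+k-t_1\le2k$, the energy outside $I$ up to time $t_3+k$ is $o(P)$.

\emph{Step 6: the end of the burst.} First, we bound the estimate. For $s\le t_3+k$, we have
\[
|\det[\chi_{s+1}\ \ \chi_s]|=N_{\beta_{s-k}}(\chi_s)\ge cp_s,\qquad p_{s+1}\le Kp_s .
\]
So $\chi_s\chi_s^\top+\chi_{s+1}\chi_{s+1}^\top\succeq cp_sI$. Hence $R_t\succeq c(1+E_t)I$ and $|\beta_t|\le K$ for all $t\le t_3+k$.

On $[t_3+k,t_2+2k]$, the signal decays by the factor $K\exp(-c\delta k)$, by \eqref{eq:park}, \eqref{eq:S}, and Step~4. On $[t_2+2k,t_3+2k]$, the coefficients are bounded, so it grows by at most $K^{t_3-t_2}=\exp(o(k))$. The energy outside $I$ is therefore still $o(P)$ at time $t_3+2k$.

Now let $t\ge t_3+k$. Suppose that, up to time $t$, the coefficients in the loop are bounded by $K$ and the energy outside $I$ is at most $\delta^4P$. On $I$, we have $|\beta_{s-k}-b^e|\le K\delta^2$. Therefore $\sum_{s\le t}(D_{b^e}x_s)^2\le K\delta^4E_t$. Since $E_t\ge P\to\infty$, Lemma~\ref{lem:Q} and \eqref{eq:flat} give
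\begin{equation}\label{eq:final}
\beta_t=\Phi(b^e)+O(\delta^2)=b_+^\delta+O(\delta^2),\qquad R_t/E_t=M(b^e)+O(\delta^2)=M_-+O(\delta).
\end{equation}
The supposition holds up to time $t_3+2k$. After that time, \eqref{eq:final} and \eqref{eq:S} make the signal decay geometrically, so the additional energy is $o(P)$. By induction, the supposition and \eqref{eq:final} hold for all $t\ge t_3+k$.

Finally, $p_{t_1}\le1$, and $I$ ends within $2k$ steps of $t_1$. The coefficients are bounded, so $P\le K^{2k}$ and $r_\infty\le e^{Kk}$. By \eqref{eq:park}, $\beta_{t_3}$ is within $K\delta$ of $b_-$. \qed

\section{Proof of Lemma~\ref{lem:flow}}

We write $\varsigma$ for any quantity that can be made arbitrarily small by taking first $\eta$ and then $\eps$ small. The symbol $o(\cdot)$ refers to $\eps\to0$. For an interval $J$, let $E_J:=\sum_Jp_s$, and let $E_t:=E_{(t_0,t]}$.

Let $t_*$ be the first time $t>t_0$ at which
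\[
p_t\ge\eta r,\qquad\text{or}\qquad E_t\ge2\delta r,\qquad\text{or}\qquad t=\bar t .
\]
Before $t_*$, we have $R_t\preceq2rI$. So \eqref{eq:apriori} gives $n_{t_*}\le K_kr$. Hence $t_*$ is finite, and all error terms in Lemma~\ref{lem:red} are $o(r)$ up to time $t_*$. Below, $J=(t',t'']$ is any subinterval of $(t_0,t_*]$.

\emph{Step 1: the estimate moves little.} Suppose that the coefficients $\beta_{s-k}$ used up to time $t''$ satisfy $|\beta_{s-k}|\le2$. By Lemma~\ref{lem:red}(d) and \eqref{eq:armed}, $p_s\le K\eta r$ for $t_0<s\le t''+1$, and $\pi_{t'}\le K\eta r$. Lemma~\ref{lem:red}(a),(d) then give
\[
|J|\le KE_J+\varsigma r,\qquad\sum_Jv_s^2\le KE_J+\varsigma r .
\]
Since $R_t\succeq(r/4)I$, Lemma~\ref{lem:red}(c) yields
\begin{equation}\label{eq:move}
|\beta_{t''}-\beta_{t'}|\le KE_J/r+\varsigma .
\end{equation}
We have $E_J\le3\delta r$. So, by induction, the supposition holds throughout, and $|\beta_t-b_+|\le K\delta$ on $[t_0,t_*]$.

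\emph{Step 2: an energy balance.} Sum \eqref{eq:N} over $J$, with $b=\beta_{s-k}$ and $\xi_s=\omega_s+e_s$. By Lemma~\ref{lem:red}(a),(d),(e),
\[
\sum_J\xi_s^2=|J|+o(r),\qquad\sum_J\xi_s\ell_{\beta_{s-k}}(\chi_s)=o(r).
\]
The boundary terms are at most $K\eta r$.

Changing the form at each step costs at most $K\sum_J|\beta_{s+1-k}-\beta_{s-k}|\,p_{s+1}$. We use the increment bound in Lemma~\ref{lem:red}(a). Its first part has sum at most $K_k$, because $r\le\Lambda_0n_{t_0}$ and $n_{t_*}\le K_kr$. It therefore contributes at most $K_k\eta r$. Its second part is uniformly $o(1)$, so it contributes $o(r)$. We conclude that
\begin{equation}\label{eq:balance}
|J|+\sum_J(\beta_{2,s-k}-1)\,N_{\beta_{s-k}}(\chi_s)\le\varsigma r .
\end{equation}
In particular, Step~1 gives
\begin{equation}\label{eq:time}
|J|\le K\delta E_J+\varsigma r .
\end{equation}

\emph{Step 3: the estimate barely crosses the boundary.} Suppose that $\beta_{2,t''}>1+1/k$ for some $t''$ with $t_0<t''<t_*-k$. Let $t'<t''$ be the last time with $\beta_{2,t'}\le1+1/(2k)$. By \eqref{eq:move}, $E_J\ge cr/k$. The shifted interval $J+k$ has energy at least $E_J-Kk\eta r$. Applying \eqref{eq:balance} on $J+k$ gives $c/k^2\le\varsigma$, which is false. This proves (c).

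\emph{Step 4: the flow points outward.} Let $J=(t_0,t]$. By Lemma~\ref{lem:red}(d), Step~1, and \eqref{eq:time},
\[
\pi_{t_0}+\sum_J(D_{b_+}x_s)^2\le K\delta E_t+\varsigma r,\qquad\sum_J\big(v_s-(\Gamma-1)x_s\big)^2\le K\delta E_t+\varsigma r .
\]
Apply Lemma~\ref{lem:Q} with $b=b_+$. Together with Lemma~\ref{lem:red}(c) and \eqref{eq:armed}, it gives
\[
\beta_t-\beta_{t_0}=\frac{E_t}r\Big(M_-^{-1}M_+(b_--b_+)+O(\sqrt\delta)\Big)+O(\varsigma).
\]
Since $M_-^{-1}M_+(b_--b_+)=(10/3,\,8/3)$, it follows that
\[
\beta_{2,t}\ge1-\delta-\delta^{3/2}+2E_t/r-\varsigma .
\]
By Step~3, $E_t\le\delta r$ for $t<t_*-k$, provided that $k$ is large. The last $k+1$ steps add at most $\varsigma r$. Thus $E_{t_*}<2\delta r$.

By \eqref{eq:time}, $n_{t_*}\le r/4+K\delta^2r+\varsigma r\le r/3$. We also have $(r/4)I\preceq R_{t_*}\preceq2rI$ and $r\le\Lambda_0n_{t_*}$. With Lemma~\ref{lem:red}(b), these bounds show that \eqref{eq:apriori} holds at $t_*$. Hence $t_*<\bar t$, and the only remaining possibility is $p_{t_*}\ge\eta r$. This proves (b).

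\emph{Step 5: the flow lasts long.} As long as $E_t\le\delta^2r$, \eqref{eq:move} keeps $\beta_t$ within $2\delta^{3/2}$ of $b_+^\delta$. Up to and including the first time at which $E_t>\delta^2r$, inequality \eqref{eq:S} and Lemma~\ref{lem:red}(a),(d) give
\[
p_t\le K_\delta\eta^2r+o(r)<\eta r,\qquad E_t\le K_\delta\,(t-t_0+\eta^2r)+o(r).
\]
By the first bound, $E_t$ exceeds $\delta^2r$ before time $t_*$. By the second, this takes at least $c_\delta r$ steps. This proves (a). \qed

\end{document}
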